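\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\fd{\mathfrak d}
\def\fp{\mathfrak p}
\def\La{\Lambda}
\def\s{\sigma}
\def\om{\omega}
\def\lp{\langle}
\def\rp{\rangle}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\St{\mathrm{St}}
\def\diag{\operatorname{diag}}

\begin{document}

\title{Tame kernels, Steinberg relations and reduction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a number field of degree $d$ and absolute discriminant $D$.
Groenewegen showed that the tame kernel of $F$ is generated using symbols
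supported at primes of norm at most $4D^{3/2}$, and left open the problem of
bounding the relations. We solve this problem, unconditionally and uniformly
in the degree: Matsumoto's presentation of $K_2$ holds for the ring obtained
by inverting the primes of norm at most $C^dD^{15/2}$, where $C$ is absolute.
It follows that the tame kernel can be computed deterministically in time
polynomial in $D$. We also lower the exponent for the generators from $3/2$
to $1$, and prove a similar bound for the Bloch group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives explicit finite descriptions of two groups attached to the
value $\zeta_F(2)$ of the zeta function of a number field: the tame kernel and
the Bloch group. Both receive invariants of configurations of vectors, and
these invariants are additive under subdivision. Our main theme is to
subdivide a homology class of an arithmetic group into configurations whose
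determinants are too small to have a large prime factor.

Throughout, $F$ has degree $d$ and ring of integers $\cO$, and $D$ is the
absolute value of its discriminant. The absolute values $|\cdot|_w$ are
normalized to satisfy the product formula, and $H(x)=\prod_w\max(1,|x|_w)$.
For a set $S$ of finite primes, $\cO_S$ is the ring of $S$-integers and $U_S$
is its unit group. We let $S(y)$ be the set of primes of norm at most $y$. In
the theorems, $C$ is an effectively computable absolute constant. By
Minkowski's inequality, $C^d$ is at most a fixed power of $D$ when $F\ne\BQ$.

\subsection{Tame kernels}

By Matsumoto's theorem \cite{Mi}, $K_2(F)$ is generated by bilinear symbols
$\{u,u'\}$, subject to the Steinberg relations $\{x,1-x\}=0$. The group
$K_2(\cO_S)$ is identified with the kernel of the tame symbols
$K_2(F)\to(\cO/\fp)^\times$ at all $\fp\notin S$; see \cite[V.6.8]{We}. The
{\em tame kernel} $K_2(\cO)$ is finite \cite{Ga}.

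Bass and Tate \cite{BT} proved that the tame kernel lies in the group
generated by symbols of $S(y)$-units if $y$ is large. Browkin \cite{Br} made
this explicit for imaginary quadratic fields. Groenewegen \cite{Gr} improved
his bound and extended it to all number fields, showing that $y=4D^{3/2}$ is
enough. Our first result lowers the exponent.

\begin{theorem}
\label{thm.gen}
Every element of $K_2(\cO)$ is a sum of symbols $\{u,u'\}$ with
$u,u'\in U_S$, where $S=S(C^dD)$.
\end{theorem}

\subsection{Steinberg relations}

To determine the group one also needs the relations. Groenewegen pointed out
that a long enough search finds them all, but that no formula was available
for the length of the search. He proved that the tame kernel is computable by
appealing to theorems of Keune. Likewise, the algorithm of Belabas and Gangl
\cite{BG} produces a group that maps onto $K_2(\cO)$, and the answer is
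certified separately, using results of Tate and Keune on the $p$-primary parts.

\begin{definition}
For a subgroup $U\subseteq F^\times$ containing $-1$, let $W(U)$ be the
quotient of $U\otimes U$ by the elements $u\otimes(-u)$. We write
$\lp u,u'\rp$ for the class of $u\otimes u'$. An {\em exceptional $S$-unit} is
an $x$ with $x,1-x\in U_S$. We let $K_2^M(\cO_S)$ be the quotient of $W(U_S)$
by the elements $\lp x,1-x\rp$, where $x$ is an exceptional $S$-unit.
\end{definition}

Note that $\lp u,u'\rp=-\lp u',u\rp$ and $\lp u,u\rp=\lp-1,u\rp$. Our main
result is the following.

\begin{theorem}
\label{thm.rel}
Let $T=S(7^dD^2)$ and $y=C^dD^{15/2}$.
\begin{itemize}
\item[(a)] If $S=S(y')$ with $y'\ge y$, then $K_2^M(\cO_S)\to K_2(\cO_S)$ is
an isomorphism.
\item[(b)] The map $W(U_T)\to K_2(\cO_T)$ is onto. An element lies in its
kernel if and only if its image in $W(U_{S(y)})$ is an integer combination of
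elements $\lp x,1-x\rp$, where $x$ is an exceptional $S(y)$-unit with
$H(x)\le y^2$.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor.alg}
There is a deterministic algorithm which, given the ring of integers of a
number field of any degree, computes the group $K_2(\cO)$, with generators
written as sums of symbols, in time polynomial in $D$ and the length of the
input.
\end{corollary}

\subsection{Bloch groups}

Let $\cP(F)$ be the abelian group generated by the projective equivalence
classes of quadruples of distinct points of $\mathbb P^1(F)$, subject to the
five-term relations $\sum_j(-1)^j(x_0,\dots,\widehat{x_j},\dots,x_4)=0$. Write
$[x]=(0,\infty,1,x)$. The {\em Bloch group} $B(F)$ is the kernel of
$[x]\mapsto x\otimes(1-x)$, with values in $F^\times\otimes F^\times$ modulo
the elements $a\otimes b+b\otimes a$. Suslin \cite{Su2} showed that it is the
quotient of $K_3^{\mathrm{ind}}(F)$ by a finite group. For imaginary quadratic
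fields, explicit elements of infinite order are obtained from hyperbolic
tessellations in \cite{B+}. For an arbitrary number field we have:

\begin{theorem}
\label{thm.bloch}
Let $y=C^dD^4$. Every element of $B(F)$ is an integer combination of elements
$[x]$, where $x$ is an exceptional $S(y)$-unit with $H(x)\le y^2$.
\end{theorem}

No unproved hypothesis is used in these results. We do not expect the
exponents to be optimal.

\subsection{Does Tate's method suffice?}

The method of \cite{BT,Br,Gr} removes the largest prime from a sum of symbols.
It shows that the kernels of the tame symbols on the groups
$K_2^M(\cO_{S(y)})$ eventually form a chain of surjections. These kernels are
finitely generated, so the chain stabilizes, and Theorem \ref{thm.rel}(a)
follows for {\em some} $y$. This argument does not tell us when the last new
relation appears.

We get a bound by constructing an inverse map. Using only relations of small
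height, we build a central extension of $\SL_3(\cO_T)$. A stability theorem of
van der Kallen \cite{vdK2} then shows that no other relations are needed.
Tate's method is used only for the primes outside $T$.

The tools come from several sources. We adapt the well-rounded retraction of
Soul\'e and Ash \cite{So,As} to $S$-arithmetic groups. The cocycle in rank two
is Suslin's \cite{Su1}. The passage to higher rank by means of flags follows
Fock and Goncharov \cite{FG} and Garoufalidis, Thurston and Zickert
\cite{GTZ}. For related results on $H_2(\SL_2(\cO_S))$ with $S$ sufficiently
large, see Hutchinson \cite{Hu}.

\subsection{Plan of the proof}

Section \ref{sec.red} contains the reduction theory. In Section
\ref{sec.coc} we define the cocycles and evaluate them on diagonal matrices.
Theorems \ref{thm.gen} and \ref{thm.rel} and Corollary \ref{cor.alg} are proved
in Section \ref{sec.tame}, and Theorem \ref{thm.bloch} in Section
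\ref{sec.bloch}.

\section{Subdivision into short configurations}
\label{sec.red}

In this section we fix $m\ge2$ and a set $T\subseteq S(z)$, where $z\ge1$. Let
$\Gamma=\GL_m(\cO_T)$, and let $A$ be its diagonal subgroup. We first construct
a $\Gamma$-space each of whose points supplies a basis of short vectors, and
then use it to construct a chain map. A space is {\em $2$-acyclic} if its
reduced integral homology vanishes in degrees at most $2$.

\subsection{A complex of lattices}

Consider the $\cO$-lattices $\La\subset F^m$ with $\cO_T\La=\cO_T^m$. Let
$\cL$ be the simplicial complex whose simplices are the chains
$\La_0\supset\dots\supset\La_q$ such that the $\cO$-module $\La_0/\La_q$ has
length at most $3$. It is locally finite, and $[\La_0:\La_q]\le z^3$ for every
simplex. Let $\cL^0$ be the subcomplex spanned by the diagonal lattices
$\mathfrak a_1e_1\oplus\dots\oplus\mathfrak a_me_m$.

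\begin{lemma}
\label{lem.L}
The complexes $\cL$ and $\cL^0$ are $2$-acyclic.
\end{lemma}

\begin{proof}
Define $\cL_n$ in the same way, with length at most $n$. The union of the
$\cL_n$ is the order complex of a directed set, so it is contractible. We
obtain $\cL_n$ from $\cL_{n-1}$ by attaching, for each edge
$e=(\La\supset\La')$ of length $n$, the join $e*I$ along $\partial e*I$. Here
$I$ is the order complex of the open interval between $\La'$ and $\La$.

The closed interval is a modular lattice of rank $n$, so the reduced homology
of $I$ is concentrated in degree $n-2$ \cite{Bj}. Hence
$H_j(\cL_n,\cL_{n-1})=0$ for $j<n$. Thus passing from $\cL_3$ to the union does
not change the homology in degrees at most $2$. The diagonal lattices are
closed under sums and intersections, and the same proof applies to them.
\end{proof}

\subsection{Minimal vectors}

Let $X_\infty$ be the space of choices of a Euclidean or Hermitian norm on
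$F_w^m$ for each infinite place $w$. It is contractible. A point of $X_\infty$
gives a norm $\|\cdot\|_\s$ for each of the $d$ embeddings $\s:F\to\BC$, and
we put $|v|^2=\sum_\s\|\s v\|_\s^2$. The group $\Gamma$ acts on
$X=\cL\times X_\infty$.

Suppose that the first coordinate of $\xi\in X$ lies in the open simplex
$\La_0\supset\dots\supset\La_q$, with barycentric coordinates $\beta_i$. For
$0\ne v\in F^m$, set
$$
p_\xi(v)=\frac1{|v|}\sum_{i:\,v\in\La_i}\beta_i .
$$
This is continuous in $\xi$. Given $c>0$ and a compact set of $\xi$, only
finitely many $v$ satisfy $p_\xi(v)\ge c$ somewhere on that set. Let $M(\xi)$
be the finite set of $v$ at which $p_\xi$ is largest; these are the
{\em minimal vectors} of $\xi$. The sets
\begin{equation}
\label{eq.cover}
\{\xi' : M(\xi')\subseteq M(\xi)\}
\end{equation}
are open. Comparing with a shortest vector of $\La_q$, we see that
\begin{equation}
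\label{eq.min}
v\in\La_0\quad\text{and}\quad |v|\le\min_{0\ne v'\in\La_q}|v'|
\qquad\text{for all } v\in M(\xi).
\end{equation}

Let $Y$ be the set of $\xi$ for which $M(\xi)$ spans $F^m$ over $F$. Let
$X^0\subset X$ consist of the points of $\cL^0\times X_\infty$ for which the
standard basis is orthogonal at each infinite place, and let $Y^0=Y\cap X^0$.
Then $\Gamma$ acts on $Y$, and $A$ acts on $Y^0$. If $\xi\in X^0$, every
minimal vector lies on a coordinate axis. Indeed, any other vector has a
nonzero component which is shorter and lies in every diagonal lattice
containing that vector.

\begin{lemma}
\label{lem.Y}
$Y$ is a deformation retract of $X$, and $Y^0$ is a deformation retract of
$X^0$. Hence both are $2$-acyclic, and $Y$ is contractible if $T$ is empty.
\end{lemma}

\begin{proof}
We follow \cite{As}. Let $V(\xi)$ be the span of $M(\xi)$, and let $X_j$ be
the closed set where $\dim V(\xi)\ge j$. We retract $X_j$ onto $X_{j+1}$, for
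$1\le j<m$.

Let $\xi\in X_j\setminus X_{j+1}$ and $V=V(\xi)$. For $0<t\le1$, define
$\xi_t$ by multiplying the norm by $t$ on the orthogonal complement of
$V\otimes F_w$, at every infinite place. This does not change $p$ on $V$. The
function
$$
g(\xi,t)=\max_{v\notin V}p_{\xi_t}(v)
$$
is strictly decreasing in $t$, and tends to infinity as $t\to0$ by Minkowski's
theorem. It is continuous, because $V$ is locally constant on
$X_j\setminus X_{j+1}$ by \eqref{eq.cover}. So the equation
$g(\xi,t)=\max p_\xi$ has a unique solution $t(\xi)$, which is continuous in
$\xi$, and $\xi_{t(\xi)}\in X_{j+1}$.

Suppose now that $\xi$ tends to a point $\eta\in X_{j+1}$. Near $\eta$ there are
finitely many possibilities for $V(\xi)$, so we may assume that it is a fixed
space $V$. Choose $v\in M(\eta)\setminus V$. For each fixed $t<1$ we have
$p_{\xi_t}(v)>\max p_\xi$ when $\xi$ is close to $\eta$. Hence $t(\xi)\to1$.

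Moving $t$ from $1$ to $t(\xi)$, and fixing $X_{j+1}$, is therefore a
deformation retraction. It preserves $X^0$, since $V(\xi)$ is a coordinate
subspace there. The last assertion follows from Lemma \ref{lem.L}, and from the
fact that $\cL$ is a point if $T$ is empty.
\end{proof}

We write $[v_1,\dots,v_m]$ for a determinant.

\begin{lemma}
\label{lem.det}
Let $\xi\in Y$, and let $\Sigma$ be a set of at most $c$ vectors, each a sum
of at most $c$ elements of $M(\xi)$. Put $y=(mc^3)^{md/2}D^{m/2}z^3$. Then every
nonzero determinant of $m$ vectors of $\Sigma$ is an $S(y)$-unit, and any four
such determinants satisfy $H(\delta_1\delta_2/\delta_3\delta_4)\le y^2$.
\end{lemma}

\begin{proof}
Let $\fd(\La)$ be the fractional ideal generated by the determinants of vectors
of $\La$. It is supported on $T$. Let $\nu_\s$ be the norm of
$e_1\wedge\dots\wedge e_m$ at $\s$. The covolume of $\La_q$ is
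$$
\Omega=D^{m/2}\,N\fd(\La_q)\prod_\s\nu_\s
\le D^{m/2}z^3\,N\fd(\La_0)\prod_\s\nu_\s .
$$
By \eqref{eq.min} and Minkowski's theorem, $|v|^2\le c^2md\,\Omega^{2/md}$ for
$v\in\Sigma$. Put $r_\s^2=\sum_{v\in\Sigma}\|\s v\|_\s^2$ and
$B_\s=r_\s^m/\nu_\s$. The inequality of the means gives
$\prod_\s r_\s^m\le(mc^3)^{md/2}\Omega$, so that
$$
\prod_\s B_\s\le y\,N\fd(\La_0).
$$
Each determinant $\delta$ lies in $\fd(\La_0)$, and $|\s\delta|\le B_\s$ by
Hadamard's inequality. Thus $\delta\,\fd(\La_0)^{-1}$ is an integral ideal of
norm at most $y$, which proves the first claim. For the second, note that
$$
H(\delta_1\delta_2/\delta_3\delta_4)
=\prod_w\max(|\delta_1\delta_2|_w,|\delta_3\delta_4|_w)
\le N\fd(\La_0)^{-2}\prod_\s B_\s^2\le y^2. \qedhere
$$
\end{proof}

\subsection{The chain map}

By a {\em flag} we mean a sequence of $m-1$ vectors of $F^m$. The standard flag
is $E=(e_1,\dots,e_{m-1})$. A tuple of flags is {\em generic} if any $m$ or
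fewer of the vectors listed in it are independent. Let $C_q$ be the free
abelian group on generic $(q+1)$-tuples, with the usual boundary. The complex
$C_*$ is a resolution of $\BZ$, since a cycle can be coned off with a general
flag.

The {\em cross-ratio} of four vectors in a plane is
\begin{equation}
\label{eq.cr}
x=\frac{[v_0,v_2][v_1,v_3]}{[v_0,v_3][v_1,v_2]},\qquad\text{so that}\qquad
1-x=-\frac{[v_0,v_1][v_2,v_3]}{[v_0,v_3][v_1,v_2]} .
\end{equation}
The cross-ratios of a generic tuple are those of four of its vectors, taken
modulo $m-2$ others. We call a generic tuple {\em $y$-short} if all determinants
of $m$ of its vectors are $S(y)$-units, and all its cross-ratios have height at
most $y^2$. These cross-ratios are then exceptional $S(y)$-units.

\begin{proposition}
\label{prop.chain}
There is an effective constant $C_m$, depending only on $m$, such that the
following holds with $y=C_m^dD^{m/2}z^3$. There are exact sequences
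$$
P_3\to P_2\to P_1\to P_0\to\BZ\to0,\qquad
P^0_3\to P^0_2\to P^0_1\to P^0_0\to\BZ\to0
$$
with $P_q$ free over $\BZ\Gamma$, $P^0_q$ free over $\BZ A$, and $P^0_*$ a
subcomplex of $P_*$. There is also a $\Gamma$-equivariant chain map
$\phi:P_*\to C_*$, compatible with the augmentations, such that:
\begin{itemize}
\item[(i)] every tuple occurring in the image of $\phi$ is $y$-short;
\item[(ii)] if $(f_0,\dots,f_q)$ occurs in $\phi(P^0_q)$, then
$(E,f_0,\dots,f_q)$ is generic and $y$-short.
\end{itemize}
If $T$ is empty, the same holds with $P_*$ continued exactly to degree $4$.
\end{proposition}

\begin{proof}
Let $\mathcal E\Gamma$ be the realization of the simplicial set
$q\mapsto\Gamma^{q+1}$. It is a contractible free $\Gamma$-space, in which the
translates of $\mathcal EA$ by distinct cosets of $A$ are disjoint. Call a
singular simplex of $\mathcal E\Gamma\times Y$ {\em small} if its projection to
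$Y$ lies in one of the open sets \eqref{eq.cover}, with $\xi\in Y$. Let $P_*$ be
generated by the small simplices, and $P^0_*$ by those that lie in
$\mathcal EA\times Y^0$. Small simplices compute homology, so exactness follows
from Lemma \ref{lem.Y}.

We attach a flag $f_\tau$ to each small simplex $\tau$ of dimension at most $4$,
by induction on the dimension. We set $\phi(\tau)=(f_\tau)$ in dimension zero,
and in higher dimensions we take the cone
$$
\phi(\tau)=(f_\tau,\phi(\partial\tau)).
$$
It is enough to choose $f_\tau$ for one $\tau$ in each $\Gamma$-orbit. If the
orbit meets $P^0_*$, we take $\tau$ there; the intersection is then a single
$A$-orbit.

Pick a point $\xi'$ in the projection of $\tau$, and a basis
$v_1,\dots,v_m\in M(\xi')$. Choose the vectors of $f_\tau$ one at a time, of the
form $\sum n_iv_i$ with nonnegative integers $n_i$. We require each to avoid all
subspaces spanned by at most $m-1$ of the following: the vectors of $E$, the
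vectors attached to the proper faces of $\tau$, and the vectors of $f_\tau$
already chosen. The number of these subspaces is at most some $k$ depending only
on $m$. Since $k$ proper subspaces cannot cover the grid $\{0,\dots,k\}^m$, we
may take $n_i\le k$.

By induction, the tuples in $\phi(\tau)$ are generic. If $\tau\in P^0_*$, they
remain generic when $E$ is added, because $A$ preserves the lines of $E$. Since
$\tau$ is small, all vectors attached to $\tau$ and its faces are sums of at
most $mk$ elements of a single set $M(\xi)$. Lemma \ref{lem.det} gives (i).

If $\tau\in P^0_*$, then $M(\xi)$ also contains vectors
$t_1e_1,\dots,t_me_m$, with $t_i\in\cO_T$. By Lemma \ref{lem.det}, the product
$t_1\cdots t_m$ is an $S(y)$-unit, and hence so is each $t_i$. The same lemma
gives (ii) with $t_ie_i$ in place of $e_i$. Rescaling a vector by an
$S(y)$-unit preserves shortness, so (ii) follows.
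\end{proof}

\section{Cocycles in ranks two and three}
\label{sec.coc}

In this section we attach an element of $W(U)$ to a generic triple of flags.
Here $U$ is any subgroup of $F^\times$ that contains $-1$ and the determinants
that occur. We give the computations in full, since we must know which
Steinberg relations they use, and we cannot discard $2$-torsion.

\subsection{The cocycles}

For $m=2$, a flag is a vector. We define
$$
\om_2(v_0,v_1,v_2)=\lp\alpha,\beta\rp\qquad\text{if } v_2=\alpha v_0+\beta v_1.
$$
This makes sense in any plane, and is invariant under linear isomorphisms. For
$m=3$, write $f_i=(v_i,v_i')$, and let $\om_2(v\,|\,\cdot,\cdot,\cdot)$ denote
$\om_2$ in the plane $F^3/Fv$. We define
\begin{align*}
\om_3(f_0,f_1,f_2)={}&\om_2(v_0\,|\,v_0',v_1,v_2)+\om_2(v_1\,|\,v_0,v_1',v_2)\\
&+\om_2(v_2\,|\,v_0,v_1,v_2')+\lp-1,[v_0,v_1,v_2]\rp .
\end{align*}
This is invariant under $\SL_3(F)$.

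\begin{lemma}
\label{lem.coc}
The value of $\om_2\circ\partial$ on a generic quadruple is $\lp1-x,x\rp$,
where $x$ is its cross-ratio. The value of $\om_3\circ\partial$ on a generic
quadruple of flags is $\sum_{j=0}^3\lp1-x_j,x_j\rp$, where the $x_j$ are four of
its cross-ratios.
\end{lemma}

\begin{proof}
In rank two, write $v_2=av_0+bv_1$ and $v_3=\lambda av_0+\mu bv_1$. Then
$x=\lambda/\mu$, and the value is
\begin{multline*}
\lp b(\mu-\lambda),\lambda\rp-\lp a(\lambda-\mu),\mu\rp
+\lp\lambda a,\mu b\rp-\lp a,b\rp\\
=\lp\mu(1-x),\lambda\rp-\lp-\mu(1-x),\mu\rp+\lp\lambda,\mu\rp=\lp1-x,x\rp .
\end{multline*}

In rank three, for each $j$ take the quadruple $(v_0,\dots,v_3)$, replace $v_j$
by $v_j'$, and reduce modulo $v_j$. Let $x_j$ be its cross-ratio. Adding the
four resulting identities, we find that the value of $\om_3\circ\partial$ is
$$
\sum_j\lp1-x_j,x_j\rp
-\sum_j(-1)^j\om_2(v_j\,|\,v_0,\dots,\widehat{v_j},\dots,v_3)
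+\lp-1,c_0c_1c_2c_3\rp,
$$
where $c_i=(-1)^i[v_0,\dots,\widehat{v_i},\dots,v_3]$. We have
$\sum c_iv_i=0$. So if $p<q<r$ are the indices other than $j$, then
\begin{align*}
\om_2(v_j\,|\,v_p,v_q,v_r)&=\lp-c_p/c_r,-c_q/c_r\rp\\
&=\lp c_q,c_r\rp-\lp c_p,c_r\rp+\lp c_p,c_q\rp+\lp-1,-c_pc_qc_r\rp .
\end{align*}
The first three terms cancel in the alternating sum over $j$. The last terms add
up to $\lp-1,c_0c_1c_2c_3\rp$, and the lemma follows.
\end{proof}

\subsection{Diagonal matrices}

For diagonal matrices $a=\diag(a_i)$ and $b=\diag(b_i)$, put
$$
B_2(a,b)=\lp a_1,b_2\rp,\qquad B_3(a,b)=\lp a_1,b_2b_3\rp+\lp a_2,b_3\rp .
$$

\begin{lemma}
\label{lem.diag}
Let $m=2$ or $3$, and let $G$ be a group of diagonal matrices with entries in
$U$, of determinant one if $m=3$. Let $\phi$ be an augmented $G$-equivariant
chain map to $C_*$ from the part of degree at most $3$ of a free resolution of
$\BZ$. Assume that the tuples in its image remain generic, with determinants in
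$U$, when $E$ is added. Let $Q$ be a quotient of $W(U)$ in which
$\lp x,1-x\rp=0$ for all cross-ratios $x$ of these enlarged tuples. Then
$\om_m\circ\phi$ is a cocycle with values in $Q$, and its value on
$a\wedge b\in H_2(G)$ is $B_m(a,b)-B_m(b,a)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem.coc}. For the second, put
$$
\gamma(a,v)=\lp a_1,[e_1,v]\rp\quad(m=2),\qquad
\gamma(a,(v,v'))=\lp a_1,[e_1,v,v']\rp+\lp a_2,[e_1,e_2,v]\rp\quad(m=3).
$$
Then $\gamma(a,bf)-\gamma(a,f)=B_m(a,b)$. We claim that
\begin{equation}
\label{eq.scale}
\om_m(aE,f_1,f_2)-\om_m(E,f_1,f_2)=\gamma(a,f_1)-\gamma(a,f_2).
\end{equation}
Multiplying $v_0$ by $\lambda$ changes $\om_2(v_0,v_1,v_2)$ by
$-\lp\lambda,[v_0,v_2]/[v_0,v_1]\rp$. This is the claim for $m=2$. For $m=3$, it
shows that the four terms of $\om_3$ change by
$$
-\Big\lp a_2,\frac{[e_1,e_2,v_2]}{[e_1,e_2,v_1]}\Big\rp,\quad
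-\Big\lp a_1,\frac{[e_1,v_1,v_2]}{[e_1,v_1,v_1']}\Big\rp,\quad
-\Big\lp a_1,\frac{[e_1,v_2,v_2']}{[e_1,v_2,v_1]}\Big\rp,\quad
\lp-1,a_1\rp ,
$$
whose sum is the right side of \eqref{eq.scale}.

Take a $0$-chain $o$ of degree one, and chains $\alpha,\beta,\tau$ with
$$
\partial\alpha=ao-o,\qquad\partial\beta=bo-o,\qquad
\partial\tau=\alpha+a\beta-b\alpha-\beta .
$$
Then $\tau$ represents $a\wedge b$. Let $\theta$ be the $1$-cochain
$\om_m(E,\phi(\cdot))$. Lemma \ref{lem.coc}, applied to the quadruples in
$(E,\phi\tau)$, gives $\om_m(\phi\tau)=\theta(\partial\tau)$ in $Q$. By
invariance, $\theta(a\beta)=\om_m(a^{-1}E,\phi\beta)$. So \eqref{eq.scale} gives
$$
\theta(a\beta)-\theta(\beta)=\gamma(a,b\,\phi o)-\gamma(a,\phi o)=B_m(a,b).
$$
In the same way $\theta(b\alpha)-\theta(\alpha)=B_m(b,a)$, which finishes the
proof.
\end{proof}

\section{The tame kernel}
\label{sec.tame}

In this section we prove Theorems \ref{thm.gen} and \ref{thm.rel}. Let $\St_m$
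denote the Steinberg group, and let $K_2(m,R)$ be the kernel of
$\St_m(R)\to\SL_m(R)$. We use the following known facts about a ring $R=\cO_T$
with infinitely many units.
\begin{itemize}
\item $\SL_3(R)$ is generated by elementary matrices \cite{BMS}.
\item The map $K_2(2,R)\to K_2(R)$ is onto, and $K_2(3,R)\to K_2(R)$ is an
isomorphism \cite[Theorem 1]{vdK2}.
\item If $a$ and $b$ are diagonal of determinant one, the commutator of their
lifts to the Steinberg group is $\sum_i\{a_i,b_i\}$ \cite[\S8]{Mi}. This also
holds over $F$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm.gen}}

Let $m=2$. By Lemma \ref{lem.coc}, $\om_2$ is an invariant cocycle on the
resolution $C_*$, with values in $K_2(F)$. It induces a homomorphism
$\bar\om:H_2(\GL_2(F))\to K_2(F)$. We compare it with two others. Let $\kappa$ be
induced by $g\mapsto\diag(g,\det g^{-1})$ and the Steinberg extension. Let
$\delta$ be induced by the determinant and the symbol map
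$\bigwedge^2F^\times\to K_2(F)$.

The tuples that remain generic when $E$ is added also form a resolution of
$\BZ$. So Lemma \ref{lem.diag} applies to the full diagonal group, with
$U=F^\times$, and we get
\begin{align*}
\bar\om(a\wedge b)&=\{a_1,b_2\}+\{a_2,b_1\},\\
\delta(a\wedge b)&=\{a_1a_2,b_1b_2\},\\
\kappa(a\wedge b)&=\{a_1,b_1\}+\{a_2,b_2\}+\delta(a\wedge b).
\end{align*}
The classes $a\wedge b$ generate $H_2(\GL_2(F))$, because this group is
$H_2(\GL(F))=\bigwedge^2F^\times\oplus K_2(F)$ by \cite{Su1}. Hence
$\kappa=2\delta-\bar\om$. In particular $\kappa=-\bar\om$ on classes that come
from $\SL_2(F)$.

Now let $T$ be the set of primes dividing $6$, so that we may take $z=3^d$, and
let $R=\cO_T$. The subgroup of $\St(R)$ generated by $x_{12}(R)$ and $x_{21}(R)$
contains $K_2(R)$, by van der Kallen's theorem. It is perfect, since it contains
an element that conjugates $x_{12}(r)$ to $x_{12}(4r)$ and $x_{21}(r)$ to
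$x_{21}(r/4)$. It is thus a perfect central extension of a subgroup of
$\SL_2(R)$ by $K_2(R)$. It follows that $\kappa$, and hence $\bar\om$, maps
$H_2(\SL_2(R))$ onto $K_2(R)\supseteq K_2(\cO)$.

We may compute $\bar\om$ on this group with the chain map of Proposition
\ref{prop.chain}. Its values are therefore sums of symbols of $S(y)$-units, with
$y=(27C_2)^dD$. \qed

\subsection{Removing large primes}

The next lemma is the key step of Tate's method. A better exponent is obtained
in \cite{Gr}, but we include a short proof of the exact statement that we need.

\begin{lemma}
\label{lem.tate}
Let $\fp$ be a prime of norm $q>4^dD^2$. Let $S\subseteq S(q)\setminus\{\fp\}$
contain all primes of norm less than $q$. Then $\fp\cO_S$ has a generator $\pi$,
and the kernel of $U_S\to(\cO/\fp)^\times$ is generated by the $x\in U_S$ with
$1-x\in\pi U_S$.
\end{lemma}

\begin{proof}
The ring $\cO_S$ is principal by Minkowski's bound. Let $N$ be the group
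generated by the stated elements $x$. In this proof, $w$ runs over $S$ and the
infinite places. For $0\ne a\in\cO_S$, the number $n(a)=\prod_w|a|_w$ is the
order of $\cO_S/a\cO_S$. So $a$ is a unit if $n(a)<q$.

A {\em weight} is a family $\rho=(\rho_w)$ with $\rho_w\in|F_w^\times|_w$, such
that $|\rho|=\prod\rho_w$ lies in $[q^{-1/2},q^{1/2}]$. Call a nonzero pair
$(a,b)\in\cO_S^2$ {\em adapted} to $\rho$ if
$$
a\equiv b\pmod\fp\qquad\text{and}\qquad
\prod_w\max(\rho_w|a|_w,|b|_w)\le(Dq|\rho|)^{1/2}.
$$
An adapted pair exists by Minkowski's theorem. Indeed, the congruence and the
conditions $\rho_w|a|_w\le1$, $|b|_w\le1$ for $w\in S$ define a lattice of
covolume at most $Dq\prod_{w\in S}\rho_w$.

For an adapted pair, $n(a)$ and $n(b)$ are at most $D^{1/2}q^{3/4}<q$. Neither
$a$ nor $b$ is zero, as the other would then be a nonzero multiple of $\pi$. So
both are units.

Suppose that $\rho$ and $\rho'$ agree except at one place, where they differ by
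a factor of at most $q$. Let $(a,b)$ and $(a',b')$ be adapted to them. Then
$$
n(ab'-a'b)\le2^dDq\,(|\rho||\rho'|)^{1/2}
\prod_w\max(\rho_w^{-1},\rho_w'^{-1})\le2^dDq^{3/2}<q^2 .
$$
Since $\pi$ divides $ab'-a'b$, this element is zero or lies in $\pi U_S$. In
either case $a/b\equiv a'/b'$ modulo $N$.

Any two weights are joined by a sequence of such steps: before each step at a
finite place, use a step at an infinite place to bring $|\rho|$ to the
appropriate end of its range. So the class of $a/b$ modulo $N$ is the same for
all weights and all adapted pairs.

Finally, let $u\in U_S$ with $u\equiv1\pmod\fp$. The pair $(u,1)$ is adapted to
$(|u|_w^{-1})$, and $(1,1)$ is adapted to the constant weight $1$. Hence
$u\in N$.
\end{proof}

\begin{corollary}
\label{cor.tate}
Let $4^dD^2\le z\le y$. An element of $K_2^M(\cO_{S(y)})$ whose tame symbols are
trivial outside $S(z)$ lies in the image of $W(U_{S(z)})$.
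\end{corollary}

\begin{proof}
We remove the primes one at a time, in order of decreasing norm. In the notation
of Lemma \ref{lem.tate}, we have $U_{S\cup\{\fp\}}=U_S\times\pi^{\BZ}$. So an
element of $K_2^M(\cO_{S\cup\{\fp\}})$ has the form $\alpha+\lp\pi,u\rp$, with
$\alpha\in W(U_S)$ and $u\in U_S$. If its tame symbol at $\fp$ is trivial, then
$u\equiv1\pmod\fp$. By the lemma, it suffices to treat the case where
$1-u=\pi u'$ with $u'\in U_S$. Then $u$ is an exceptional $(S\cup\{\fp\})$-unit,
and $\lp\pi,u\rp=-\lp u',u\rp$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.rel}}

We need a case of the universality of the Steinberg extension, which goes back
to Steinberg and Stein \cite{St}. We recall a proof.

\begin{lemma}
\label{lem.univ}
Let $R=\cO_T$, where $210$ is invertible in $R$. For every central extension
$\widetilde G$ of $\SL_3(R)$ by a group $Q$, the map $\St_3(R)\to\SL_3(R)$ lifts
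to $\widetilde G$.
\end{lemma}

\begin{proof}
Let $A_1$ be the diagonal subgroup of $\SL_3(R)$. Let $N$ be a root subgroup, or
one of the six conjugates of the upper unitriangular group by permutation
matrices. Some $h\in A_1$ with entries $2,1,1/2$ acts on each root subgroup of
$N$ as multiplication by $2$ or $4$.

By the spectral sequence for the center of $N$, the groups $H_1(N)$ and $H_2(N)$
have finite filtrations whose quotients are $\BZ[1/210]$-modules on which $h$
acts as $2$, $4$, $8$ or $16$. So $h-1$ is invertible on these groups, and
$H_*(A_1,H_j(N))=0$ for $j=1,2$. Therefore $H^2(A_1\ltimes N,Q)=H^2(A_1,Q)$.

It follows that $\widetilde G$ has an $A_1$-equivariant splitting over $N$. It
is unique, because $H_0(A_1,H_1(N))=0$. So the six splittings agree on the root
subgroups. Each defining relation of $\St_3(R)$ takes place in one of the six
unitriangular groups, and the lemma follows.
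\end{proof}

Now take $m=3$, $z=7^dD^2$, $T=S(z)$ and $R=\cO_T$. Then $210\in R^\times$. Let
$y\ge C_3^dD^{3/2}z^3=(343C_3)^dD^{15/2}$. Let $Q$ be the quotient of
$W(U_{S(y)})$ by the elements $\lp x,1-x\rp$, where $x$ is an exceptional
$S(y)$-unit of height at most $y^2$.

By Proposition \ref{prop.chain}(i) and Lemma \ref{lem.coc}, $\om_3\circ\phi$ is
an $\SL_3(R)$-invariant cocycle on $P_*$ with values in $Q$. Its class in
$H^2(\SL_3(R),Q)$ defines a central extension $\widetilde G$. We restrict the
lift of Lemma \ref{lem.univ} to $K_2(3,R)=K_2(R)$, and obtain a homomorphism
$$
s:K_2(R)\to Q .
$$

For $u,u'\in U_T$, put $a=\diag(u,u^{-1},1)$ and $b=\diag(u',1,u'^{-1})$. Then
$s\{u,u'\}$ is the commutator of lifts of $a$ and $b$ to $\widetilde G$. Up to a
universal sign, this is the value of the cocycle on $a\wedge b$. By Proposition
\ref{prop.chain}(ii), Lemma \ref{lem.diag} applies to $P^0_*$, and the value is
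$$
B_3(a,b)-B_3(b,a)=0-\lp u',u^{-1}\rp=-\lp u,u'\rp .
$$
So, up to sign, the composite $W(U_T)\to K_2(R)\to Q$ is the natural map. Hence
an element of $W(U_T)$ that vanishes in $K_2(R)$ vanishes in $Q$. The converse
holds because $Q$ maps to $K_2(F)$, which contains $K_2(R)$. This proves the
description of the kernel in (b).

Next, let $S=S(y')$ with $y'\ge z$. By Matsumoto's theorem, an element of
$K_2(\cO_S)$ comes from $K_2^M(\cO_{S(y'')})$ for some $y''\ge y'$. By Corollary
\ref{cor.tate}, it comes from $W(U_S)$. This proves surjectivity in both (a) and
(b).

Finally, let $y'\ge y$, and let $\alpha\in K_2^M(\cO_S)$ vanish in $K_2(F)$. By
Corollary \ref{cor.tate}, $\alpha$ comes from an element of $W(U_T)$. That
element vanishes in $Q$, and $Q$ maps naturally to $K_2^M(\cO_S)$. So $\alpha=0$,
which proves (a). \qed

\subsection{Proof of Corollary \ref{cor.alg}}

We first show that $U_{S(t)}$ is generated by elements of height at most
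$t\sqrt D$, whenever $t\ge\max(2,\sqrt D)$. Let $w$ run over $S(t)$ and the
infinite places, and consider families $\rho_w\in|F_w^\times|_w$ with product
one. By Minkowski's theorem, there is a nonzero $a_\rho\in\cO_{S(t)}$ such that
$\prod_w\max(\rho_w,|a_\rho|_w)\le\sqrt D$. Any such element is a unit.

Suppose that $\rho'$ differs from $\rho$ at only two places, by a factor of at
most $t$ at each. Then
$$
H(a_\rho/a_{\rho'})=\prod_w\max(|a_\rho|_w,|a_{\rho'}|_w)\le t\sqrt D,
$$
provided that we choose $|a_\rho|_w\le\rho_w$ at all places except one fixed
infinite place, where we allow the factor $\sqrt D$. Minkowski's theorem permits
this choice. Given $u\in U_{S(t)}$, we join the constant family $1$ to $(|u|_w)$
by such steps, and take $a_\rho=1$ and $a_\rho=u$ at the two ends. This proves
the claim.

Let $T$ and $y$ be as in Theorem \ref{thm.rel}. By Minkowski's theorem again,
every $x\in F$ with $H(x)\le y^2$ is a quotient of two elements of $\cO$ whose
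conjugates have absolute value at most $r=(y^2\sqrt D)^{1/d}$. These elements lie
in the ball of radius $r\sqrt d$ for the norm $(\sum_\s|\s a|^2)^{1/2}$. The
lattice $\cO$ has minimum $\sqrt d$, so every ball of this radius contains at
most $(2r+1)^d$ of its points. They can be listed deterministically in time
polynomial in this number and the length of the input \cite{DPV}.

We can therefore list, in the required time, all $x$ of height at most $y^2$,
and factor $x$ and $1-x$ by trial division. The list contains generators of $U_T$
and $U_{S(y)}$, and all the exceptional units in Theorem \ref{thm.rel}(b). The
multiplicative relations among them are found in polynomial time by Ge's
algorithm \cite{Ge}.

Smith normal forms now give presentations of $W(U_T)$, of $Q$, and of the image
of $W(U_T)$ in $Q$. By Theorem \ref{thm.rel}(b), this image is $K_2(\cO_T)$. The
tame kernel is the kernel of its map to $\bigoplus_{\fp\in T}(\cO/\fp)^\times$.
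That map is computed by tabulating discrete logarithms in fields with at most
$7^dD^2$ elements. \qed

\section{The Bloch group}
\label{sec.bloch}

In this section we prove Theorem \ref{thm.bloch}. We use the cocycle of
\cite{GTZ}, and we verify the two properties of it that we need over $F$.

Let $f=(f_0,\dots,f_q)$ be a generic tuple of flags in $F^m$, with
$f_i=(v_{i,1},\dots,v_{i,m-1})$. Let $\alpha=(\alpha_0,\dots,\alpha_q)$ be
nonnegative integers with sum $|\alpha|\le m-2$. We write $f_\alpha$ for the
configuration of the points $v_{i,\alpha_i+1}$ in the projective space of
$$
F^m/\operatorname{span}\{v_{i,k}:k\le\alpha_i\}.
$$
For $q=3$, define
$$
\lambda_m(f)=\sum_{|\alpha|=m-2}f_\alpha\in\cP(F).
$$

\begin{lemma}
\label{lem.lambda}
The cochain $\lambda_m$ is a $\GL_m(F)$-invariant cocycle. The induced maps
$H_3(\GL_m(F))\to\cP(F)$ are compatible with the inclusions
$\GL_m\subset\GL_{m+1}$.
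\end{lemma}

\begin{proof}
Five points $x_j$ in general position in $\mathbb P^2$ lie on a smooth conic, and
projection from any one of them identifies the conic with $\mathbb P^1$. Writing
$(x_j\,|\,\cdots)$ for the projection from $x_j$, we obtain from the five-term
relation that
\begin{equation}
\label{eq.dual}
\sum_{j=0}^4(-1)^j(x_j\,|\,x_0,\dots,\widehat{x_j},\dots,x_4)=0 .
\end{equation}

Given five flags, add up the five-term relations of the configurations $f_\alpha$
with $|\alpha|=m-2$. The terms that omit a point $j$ with $\alpha_j=0$ add up to
$\lambda_m(\partial f)$. If $\alpha_j>0$, let $\beta$ be obtained by lowering
$\alpha_j$ by one. The term that omits $j$ is then the projection of the plane
configuration $f_\beta$ from its $j$th point. For each $\beta$, these terms cancel
by \eqref{eq.dual}. So $\lambda_m(\partial f)=0$.

For the second claim, let $e=e_{m+1}$, which is fixed by $\GL_m(F)$. The tuples
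of flags in $F^{m+1}$ that remain generic when the vector $e$ is added form a
resolution of $\BZ$. Take such a quadruple $(f_1,\dots,f_4)$, and repeat the
computation above with $f_0=(e)$, summing only over those $\alpha$ with
$\alpha_0=0$. There are three kinds of terms.
\begin{itemize}
\item The terms with $j=0$ add up to $\lambda_{m+1}(f_1,\dots,f_4)$.
\item The terms with $j\ge1$ and $\alpha_j=0$ form the coboundary of a
$\GL_m(F)$-invariant $2$-cochain.
\item The other terms form the relations \eqref{eq.dual} with the projections
from $e$ left out. So they add up to $-\lambda_m(\bar f_1,\dots,\bar f_4)$, where
$\bar f_i$ consists of the first $m-1$ vectors of $f_i$ modulo $e$.
\end{itemize}
Since $f\mapsto\bar f$ is an equivariant map of resolutions, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.bloch}]
Lemma \ref{lem.lambda} gives a map $\lambda:H_3(\GL(F))\to\cP(F)$. On
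$H_3(\GL_2(F))$ it is Suslin's map, whose image is $B(F)$
\cite[Theorem 2.1]{Su2}. The proof of compatibility used only that the line $Fe$
is fixed, so it also applies to the embedding $g\mapsto\diag(g,\det g^{-1})$.
Hence $B(F)\subseteq\lambda(H_3(\SL(F)))$.

The Hurewicz map $K_3(F)\to H_3(\SL(F))$ is onto, since $B\SL(F)^+$ is simply
connected. The map $K_3(\cO)\to K_3(F)$ is onto by the localization sequence,
since $K_2$ of a finite field vanishes \cite{We}. So
$B(F)\subseteq\lambda(H_3(\GL(\cO)))$. By homological stability for Dedekind
rings \cite{vdK1}, the map $H_3(\GL_8(\cO))\to H_3(\GL(\cO))$ is onto.

We now compute $\lambda$ on $H_3(\GL_8(\cO))$ using Proposition
\ref{prop.chain}, with $m=8$, $T$ empty and $z=1$. Each value is an integer
combination of configurations $f_\alpha$, where $f$ is $y$-short and
$y=C_8^dD^4$. Each such configuration is $[x]$, where $x$ is a cross-ratio of
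$f$. By \eqref{eq.cr}, this $x$ is an exceptional $S(y)$-unit, and it has height
at most $y^2$.
\end{proof}

\end{document}
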